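\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{tabularx}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\begin{document}
\title{Asymptotic Subsidies for Any Number of Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the least total subsidy $B$ that permits an envy-free allocation of $m=qn+r$ indivisible goods to $n$ agents. Valuations are additive, and item values are i.i.d.\ on $[0,1]$ with a density bounded above and away from zero. Wu recently proved that $B=n-r+o_p(n)$ when $q\ge1$ is fixed and $1\le r<n$. We let $q$ and $r$ depend on $n$ arbitrarily and determine the difference $n-r-B$ within a factor $(q+1)^{O(1/q)}$, which is bounded and tends to one as $q$ grows. A polynomial-time algorithm attains this estimate. For fixed $q$, the difference has order $(n-r)\min\{1,(\log n/(n-r))^{1/(q+1)}\}$, and we find its exact constant when $r/n$ stays away from one and the density is continuous at $1$. We also determine when no subsidy is needed, for every nonzero remainder and all but two values of $q$ above an absolute constant. The threshold is $q\sim z/\log z$ with $z=\log((n-r)/\log n)$ whenever $z\to\infty$. This settles the almost divisible case left open by Manurangsi and Suksompong.
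\end{abstract}

\section{Introduction}

When goods cannot be split, envy may be unavoidable. An allocation is \emph{envy-free} (EF) if no agent prefers another agent's share to her own, and even two agents who want the same single good have no such allocation. An outside party can repair this by paying subsidies~\cite{HS}. If valuations are additive and each good is worth at most one, then $n-1$ units of money are always enough for $n$ agents, and some instances need that much~\cite{BDNSV}.

Wu~\cite{Wu} recently asked how much is needed when the values are random. Write the number of goods as $m=qn+r$ with $0\le r<n$. For fixed $q\ge1$ and $r\ge1$, Wu showed that the minimum total subsidy $B$ is $n-r+o_p(n)$. In effect, each of the $n-r$ agents who are one good short is paid a full unit. At the other extreme, Manurangsi and Suksompong~\cite{MS21} showed that no money is needed once $q$ exceeds a constant multiple of $\log n/\log\log n$.

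These results do not describe how the subsidy falls from $n-r$ to zero. Even for fixed $q$, the size of the error term was unknown, and that term swallows the main term when $n-r=o(n)$. The point at which the subsidy vanishes was known only up to a constant factor, and only for remainders that are not too close to $0$ or $n$~\cite{MS20}. We therefore ask:
\begin{quote}
\emph{What is the minimum subsidy for an arbitrary number of goods, and where does it become zero?}
\end{quote}

\paragraph{Our contributions.}
Put $s=n-r$. We define a number $\delta\in(0,1]$ from $n$, $m$ and the value distribution, and prove that $s-B$ equals $s\delta$ within a factor $(q+1)^{O(1/q)}$ for all $q\ge1$ and $1\le r<n$ (Theorem~\ref{thm:main}). In particular, $B=s(1-\delta)+o_p(n)$ throughout this range. For fixed $q$, the theorem gives the order of Wu's error term for every remainder. Theorem~\ref{thm:constant} supplies the exact constant when $\limsup r/n<1$ and the density is continuous at $1$. For example, $n+1$ goods with uniform values require $B=n-(2+o_p(1))\sqrt{n\log n}$. For $q=0$, we remove Wu's hypothesis that $r/n$ has a limit below one (Theorem~\ref{thm:sparse}).

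Theorem~\ref{thm:zero} locates the threshold for $B=0$. It is governed by $n-r$. One good more than a multiple of $n$ calls for $q\sim\log n/\log\log n$, whereas one good fewer calls only for a constant $q$. Table~\ref{tab} collects the results. The case $r=0$ is already understood: $B=\Theta_p(\log n)$ for $q=1$~\cite{Wu}, and $B=0$ with high probability for $q\ge2$~\cite{MS20}.

\begin{table}[htbp]
\caption{The minimum subsidy for $m=qn+r$, where $1\le r<n$ and $s=n-r$.}
\label{tab}
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabularx}{\textwidth}{|l|>{\raggedright\arraybackslash}X|>{\raggedright\arraybackslash}X|}
\hline
Regime & Previously & This paper\\
\hline
$q=0$ & $s+O_p(1)$ if $r/n\to\lambda<1$~\cite{Wu} & $s+O_p(1+\log(n/s))$ (Thm.~\ref{thm:sparse})\\
\hline
fixed $q\ge1$ & $s+o_p(n)$~\cite{Wu} & $s-\Theta(s\min\{1,(\frac{\log n}{s})^{1/(q+1)}\})$ (Cor.~\ref{cor:main}; constant in Thm.~\ref{thm:constant})\\
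\hline
any $q\ge1$ & $0$ if $q\ge C\frac{\log n}{\log\log n}$~\cite{MS21} & $s-(q+1)^{\pm O(1/q)}s\delta$ (Thm.~\ref{thm:main})\\
\hline
$B=0$ & threshold $q=\Theta(\frac{\log n}{\log\log n})$ if $r,s\ge n^{\Omega(1)}$~\cite{MS20,MS21} & threshold $q\sim z/\log z$ if $z=\log\frac{s}{\log n}\to\infty$; constant if $s=O(\log n)$ (Cor.~\ref{cor:zero})\\
\hline
\end{tabularx}
\end{table}

\subsection{Related Work}

We draw on asymptotic fair division, on fair division with subsidies, and on the random assignment problem.

\paragraph{Asymptotic fair division.}
Dickerson et al.~\cite{DGKPS} proved that EF allocations are likely to exist for $m=\Omega(n\log n)$. Manurangsi and Suksompong~\cite{MS20} used matchings of highly valued goods to show that $m\ge2n$ is enough when $n$ divides $m$. They also proved nonexistence for $n^{\xi}\le r\le n-n^{\xi}$ when $q$ is at most a small multiple of $\log n/\log\log n$, and later matched this order with round robin~\cite{MS21}. They left open the remaining, \emph{almost divisible}, values of $m$. Manurangsi~\cite{Man} gives a recent account of this literature and treats non-additive valuations.

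\paragraph{Fair division with subsidies.}
Halpern and Shah~\cite{HS} identified the allocations that payments can make EF and computed the least such payments in polynomial time. The worst-case bound $n-1$ is due to Brustle et al.~\cite{BDNSV}, and Lu et al.~\cite{LMS} extended it to mixtures of goods and chores. The closest work to ours is Wu's~\cite{Wu}. Our lower bounds follow Wu's plan of extracting $(q+1)$-tuples from large bundles and propagating payments by estimates that are uniform over all allocations. We make this plan quantitatively tight. Our upper bounds need a different construction, because Wu fixes the bundles before seeing the valuations, whereas we must choose the large bundles so that the other agents value them less.

\paragraph{Random assignment.}
Lemma~\ref{lem:prices} is a variant of the approximate law of one price of Hassidim and Romm~\cite{HR}, and Wu uses the same expansion argument. Our treatment of $q=0$ is in the spirit of the participation probabilities of Buck, Chan and Robbins~\cite{BCR} and of Linusson and W\"astlund~\cite{LW}. The quantity $\delta$ is a first-passage distance of the kind studied by Janson~\cite{Jan}.

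\section{Preliminaries}\label{sec:prelim}

The agents are $N=[n]$ and the goods are $M=[m]$. Valuations $v_i$ are additive. The values $v_i(g)$ are i.i.d.\ on $[0,1]$ with a fixed density $f$ satisfying $0<\alpha\le f\le\beta$, and we put $\kappa=\alpha/\beta$. An \emph{outcome} consists of a partition $(A_1,\dots,A_n)$ of $M$ and payments $x_i\ge0$. It is EF if $v_i(A_i)+x_i\ge v_i(A_j)+x_j$ for all $i,j$. The least value of $\sum_ix_i$ over EF outcomes is $B$.

We write $m=qn+r$ and $s=n-r$, and we assume $1\le r<n$ from now on. Both $q$ and $r$ may depend on $n$, which tends to infinity and is always taken to be large. An event holds \emph{w.h.p.}\ if its probability tends to one, and $o_p$ and $O_p$ have their usual meanings. Logarithms are natural. Constants depend only on $\alpha$ and $\beta$ unless we say otherwise, and $C$ may change from line to line.

The \emph{loss} of agent $i$ on a set $T$ of goods is $c_i(T)=|T|-v_i(T)$. Let $G_k$ be the distribution function of $c_i(T)$ for $|T|=k$. It behaves like a power even if $f$ oscillates.

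\begin{lemma}\label{lem:G}
Let $k\ge1$ and $0<t\le t'$.
\begin{enumerate}
\item[(a)] If $t\le1$, then $(\alpha t)^k/k!\le G_k(t)\le(\beta t)^k/k!$.
\item[(b)] $G_k(t')\le(t'/t)^{k/\kappa}G_k(t)$. If $t'\le1$, then $G_k(t')\ge(t'/t)^{\kappa k}G_k(t)$.
\item[(c)] If $t\le1$ and $k\ge2$, then $\frac{\kappa k}{\beta t}G_k(t)\le G_{k-1}(t)\le\frac{k}{\kappa\alpha t}G_k(t)$.
\end{enumerate}
\end{lemma}

Given an outcome, put $d_i=q+1-|A_i|-x_i$. Then $\sum_id_i=s-\sum_ix_i$, and the outcome is EF if and only if
\begin{equation}\label{eq:ef}
d_i\le d_j+c_i(A_j)-c_i(A_i)\qquad\text{for all }i,j\in N.
\end{equation}

Besides Hall's theorem and the Chernoff bounds, we use three known results.
\begin{itemize}
\item \emph{Round robin}~\cite{MS21}. There is a constant $C$ such that round robin returns an EF allocation w.h.p.\ if $q\ge C\log n/\log\log n$.
\item \emph{Harris's inequality}~\cite{Har}. Increasing events of independent random variables are nonnegatively correlated.
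\item \emph{Hypergraph edge coloring}~\cite{PS,Kahn}. For all $k$ and $\zeta>0$ there is $\zeta'>0$ such that the following holds for large $D$. If a $k$-uniform hypergraph has degrees at most $D$, and any two vertices lie in at most $\zeta'D$ edges, then its edges can be split into at most $(1+\zeta)D$ matchings.
\end{itemize}
The main text gives statements and overviews. Complete proofs are in Appendices~\ref{app:A} and~\ref{app:B}.

\section{Nonzero remainders}\label{sec:main}

A balanced allocation leaves $s$ agents one good short. We call $s-B$ the \emph{saving} relative to paying each of them one unit. For $q\ge1$, it is determined by
\[
\Lambda_k(t)=\frac{s\,G_k(t)}{\log n}.
\]
Informally, about $sG_k(t)$ of these agents have loss at most $t$ on a given $k$-set, and a careful choice of the set can avoid only about $\log n$ of them. The others must be paid, and their bundles then attract envy in turn. Call a sequence $t_1,\dots,t_\ell$ of positive numbers, with $\ell\ge1$, a \emph{chain} if
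\[
\Lambda_{q+1}(t_1)\ge1,\qquad \Lambda_q(t_h)\ge1\ \ (h\ge2),\qquad
r\,\Lambda_{q+1}(t_1)\prod_{h\ge2}\Lambda_q(t_h)\ge s.
\]
With the convention $\inf\varnothing=\infty$, define
\[
\delta=\min\Bigl\{1,\ \inf_{\text{chains}}(t_1+\dots+t_\ell)\Bigr\},\qquad
\tau=\min\bigl\{1,\ \inf\{t:\Lambda_{q+1}(t)\ge1\}\bigr\}.
\]
If $\delta<1$, the infimum is attained, since the terms of a chain are bounded away from zero and the constraints are closed.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for all sequences $q\ge1$ and $1\le r<n$, w.h.p.
\[
(q+1)^{-C/q}\,s\delta\ \le\ s-B\ \le\ (q+1)^{C/q}\,s\delta .
\]
Moreover, a polynomial-time algorithm w.h.p.\ returns an EF outcome whose total payment obeys the same bounds as $B$.
\end{theorem}

In many cases only the first term of the chain matters.

\begin{lemma}\label{lem:tau}
We have $n^{-1/2}\le\tau\le\delta$. If $r\ge s$ or $q\le(\log n)^{1/3}$, then $\delta\le(1+1/q)\tau$.
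\end{lemma}

\begin{corollary}\label{cor:main}
Let $q\ge1$.
\begin{enumerate}
\item[(a)] $B=s(1-\delta)+o_p(n)$. The error is $o_p(s)$ if $q\to\infty$ or $s/\log n\to\infty$.
\item[(b)] If $q$ is fixed, then $s-B=\Theta\bigl(s\min\{1,(\log n/s)^{1/(q+1)}\}\bigr)$ w.h.p. In particular, $B/s\to1$ in probability if and only if $s/\log n\to\infty$.
\item[(c)] If $f$ is continuous at $1$, then for every sequence $q$,
\[
\frac Bn=o_p(1)+
\begin{cases}
(1-\lambda)\Bigl(1-\dfrac{q\,n^{-1/q}}{e\,f(1)}\Bigr)_+, & r/n\to\lambda\in(0,1),\\[8pt]
\Bigl(1-\dfrac{(1-\rho)\,n^{-1/q}\log n}{f(1)}\Bigr)_+, & r=n^{\rho+o(1)},\ 0\le\rho<1.
\end{cases}
\]
\end{enumerate}
\end{corollary}

\subsection{The sparse case: $q=0$}

With fewer goods than agents, the subsidy stays within a logarithmic distance of $s$.

\begin{theorem}\label{thm:sparse}
For all $1\le m<n$, we have $\E\,(s-B)_+\le2/\alpha$ and $\E\,e^{\alpha(B-s)}\le n/s$. Hence
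\[
s-O_p(1)\le B\le s+\alpha^{-1}\log(n/s)+O_p(1).
\]
\end{theorem}

\paragraph{Proof overview for $q=0$.}
For the upper bound, we pay one unit to each empty-handed agent, and we pay each other agent the marginal loss caused by her good. These marginal losses also determine the probability that a further agent would be left unmatched. Symmetry among the agents gives the moments of that probability exactly. The lower bound is Wu's order-statistic argument, carried out in expectation.

\subsection{The case $q\ge1$}

If $q>\log n$, then $\delta=1$ by Lemma~\ref{lem:G}(a), and round robin gives $B=0$ w.h.p. We therefore assume $1\le q\le\log n$, and we set
\[
\epsilon=n^{-0.8},\qquad \nu=q/(q+1).
\]
Algorithm~\ref{alg} first gives every agent a \emph{core} of $q$ goods that she values almost fully. It then places the $r$ extra goods so that each resulting large bundle has loss more than $t$ for every agent with a small bundle. The parameter $t$ will depend only on $n$, $m$ and $f$.

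\begin{algorithm}[t]
\caption{EF allocation and compensation via protected bundles}\label{alg}
\begin{algorithmic}[1]
\Require Valuations $(v_i(g))$ and a parameter $t\in(0,1]$
\State Split $M$ by a fixed rule into sets $M_1,\dots,M_q$ of size $n$ and a set $M'$ of size $r$
\State For each $h$, find a perfect matching of $N$ with $M_h$ of minimum total loss; let the core $P_i$ consist of the $q$ goods matched to $i$
\State If $r\ge n^{0.9}$, set $L_0\gets[r]$ and $S_0\gets N\setminus L_0$; otherwise set $L_0\gets N$ and $S_0\gets N$
\State Join $j\in L_0$ to $g\in M'$ if
\Statex \qquad (E1) $c_j(g)\le\epsilon$,
\Statex \qquad (E2) $\nu c_i(P_j)+c_i(g)>t$ for all $i\in S_0\setminus\{j\}$, and
\Statex \qquad (E3) $c_i(P_j)+c_i(g)>2\epsilon$ for all $i\ne j$
\State Find a matching that covers $M'$, and add each $g\in M'$ to its partner's core
\State \Return the resulting allocation $A$ with its least EF payments~\cite{HS}
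\end{algorithmic}
\end{algorithm}

For any allocation, let $L$ be the set of agents with more than $q$ goods, and let $S=N\setminus L$. The first lemma controls the cores. We state it in a robust form that is needed again in Section~\ref{sec:constant}.

\begin{lemma}\label{lem:prices}
Let $\bar n=\Theta(n)$, and fix sets $N_0$ of agents and $W_0$ of goods, each of size at least $0.8\bar n$. With probability $1-O(1/n)$, the following holds for all sets $N'\supseteq N_0$ and $W\supseteq W_0$ of size $\bar n$. For a minimum-loss perfect matching $\sigma:N'\to W$, there are numbers $\psi_i\ge0$ such that, for all $i,j\in N'$,
\[
c_i(\sigma(i))-\psi_i\le c_i(\sigma(j))-\psi_j,\qquad
c_i(\sigma(i))+\psi_i=O(\log^2n/n).
\]
The implied constants may depend on $\liminf\bar n/n$.
\end{lemma}

The next lemma is the main step of the upper bound on $B$.

\begin{lemma}\label{lem:build}
There are constants $q_0$ and $t_0,\eta\in(0,1)$ with the following property. Suppose that $6\epsilon\le t\le1$, that $\Lambda_{q+1}(t)\le\eta$, and that $t\le t_0$ or $q\ge q_0$. Then w.h.p.\ Algorithm~\ref{alg} returns an EF outcome with total payment at most $s-s(t-4\epsilon)$. If $q\ge q_0$, then w.h.p.\ also
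\begin{equation}\label{eq:gap}
c_i(A_j)-c_i(A_i)\ge\nu c_i(A_j)\qquad(i\ne j),
\end{equation}
and if in addition $t=1$, all payments are zero.
\end{lemma}

When large bundles are scarce, most agents are far from them, and more can be saved. Give the arc $j\to i$ length $c_i(A_j)$, and let $\operatorname{dist}(i)$ be the distance from $L$ to $i$.

\begin{lemma}\label{lem:far}
Suppose that $r<s$, that $q>(\log n)^{1/3}$, and that Algorithm~\ref{alg} is run with $t\le1$ satisfying $\Lambda_{q+1}(t)=\eta$. Then w.h.p.\ all but $s/q$ agents of $S$ have $\operatorname{dist}(i)\ge q^{-30/(\kappa q)}\delta$.
\end{lemma}

The lower bound on $B$ must cover allocations that depend on the valuations. One inequality provides the necessary uniformity. A \emph{$k$-family} is a list of at most $n$ pairwise disjoint, possibly empty, sets of at most $k$ goods.

\begin{lemma}\label{lem:uniform}
W.h.p.\ the following holds for $k\in\{q,q+1\}$, every $k$-family $\F$ of $\ell\ge1$ sets, every $U\subseteq N$ and every $t>0$. If $c_i(T)\ge t$ for all $i\in U$ and $T\in\F$, then
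\[
\ell\,|U|\,G_k(t)\le3\bigl(k\ell+\min\{|U|,n-|U|\}\bigr)\log n .
\]
\end{lemma}

Given an EF outcome, say that $\F$ has \emph{depth} $D\ge0$ if $d_i\le D+c_i(T)$ for all $i\in N$ and $T\in\F$.

\begin{lemma}\label{lem:prop}
Assume the conclusion of Lemma~\ref{lem:uniform}. Fix an EF outcome, $k\in\{q,q+1\}$, a $k$-family of $\ell\ge1$ sets with depth $D$, and $t\le1$ with $nG_k(t)\ge12k\log n$.
\begin{enumerate}
\item[(a)] If $\ell G_k(t)<6\log n$, then some $q$-family of at least $\ell nG_k(t)/(12\log n)-|L|$ sets has depth $D+t$.
\item[(b)] If $\ell G_k(t)\ge6\log n$, then
\[
\sum_{i\in N}(d_i-D-t)_+\le\frac{C(q+1)^2\,t\log n}{G_k(t)}+\one_{\{k=1\}}\,C\log^2n .
\]
\end{enumerate}
\end{lemma}

\paragraph{Proof overview for $q\ge1$.}
For the upper bound on $B$, the difficulty lies in Lemma~\ref{lem:build}. When $r$ is large, we need a perfect matching in a graph whose edges are dependent and whose degrees may be very uneven. We weight the edges by a product of couplings, one for each agent in $S_0$. The weighted graph is almost regular, and this yields Hall's condition. Lemma~\ref{lem:build} then gives a saving of about $s\tau$, and Lemma~\ref{lem:far} raises it to about $s\delta$. For the lower bound, the $(q+1)$-tuples inside large bundles have depth zero. We apply Lemma~\ref{lem:prop}(a) along a shortest chain until part~(b) applies.

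\subsection{The exact constant for fixed $q$}\label{sec:constant}

For fixed $q$, Theorem~\ref{thm:main} leaves a constant factor undetermined. The next theorem finds it when a positive fraction of the agents are one good short.

\begin{theorem}\label{thm:constant}
Fix $q\ge1$. Suppose that $f$ is continuous at $1$ and that $\limsup r/n<1$. Then
\[
B=s-(1+o_p(1))\,\frac{s}{f(1)}
\left(\frac{(q+1)!\,\log(n^{q+1}/r)}{s}\right)^{1/(q+1)} .
\]
\end{theorem}

\paragraph{Proof overview.}
The number of ways to choose the large bundles is about $(n^{q+1}/r)^r$, and a careful first-moment bound turns this count into the lower bound. Algorithm~\ref{alg} uses only the freedom in the last good of each bundle. To use all of the freedom, we choose whole bundles and their owners at once, as a matching in a random hypergraph. The few goods that are tested and rejected go into small bundles.

\section{Zero subsidy}\label{sec:zero}

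We now ask when an EF allocation of the goods alone exists. Let $\eta$ and $q_0$ be as in Lemma~\ref{lem:build}.

\begin{theorem}\label{thm:zero}
There is a constant $C$ such that the following holds for all sequences $q\ge1$ and $1\le r<n$.
\begin{enumerate}
\item[(a)] If $q\ge q_0$ and $sG_{q+1}(1)\le\eta\log n$, then w.h.p.\ an EF allocation exists and can be found in polynomial time.
\item[(b)] If $sG_{q+1}(1)\ge Cq\log n$, then w.h.p.\ no EF allocation exists.
\end{enumerate}
\end{theorem}

For uniform values, $G_{q+1}(1)=1/(q+1)!$. The transition then occurs between $s=\eta(q+1)!\log n$ and $s=C(q+2)!\log n$.

\begin{corollary}\label{cor:zero}
For given $n$ and $s$, Theorem~\ref{thm:zero} covers all values of $q$ above a constant, except for at most two consecutive ones. If $s=O(\log n)$, then an EF allocation exists w.h.p.\ whenever $q$ exceeds a constant depending on $\limsup s/\log n$. If $z=\log(s/\log n)\to\infty$, then for every fixed $\xi>0$,
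\[
\Pr(\text{an EF allocation exists})\longrightarrow
\begin{cases}1,& q\ge(1+\xi)z/\log z,\\ 0,& q\le(1-\xi)z/\log z.\end{cases}
\]
\end{corollary}

\paragraph{Proof sketch.}
Part~(a) is Lemma~\ref{lem:build} with $t=1$. For part~(b), an agent with fewer than $k$ goods must have loss at least one on every $k$-subset of every bundle. Lemma~\ref{lem:uniform} limits the number of such agents, both for $k=q$ and for $k=q+1$.

\section{Conclusion}

Together with the known results for $r=0$, our theorems determine $B$ up to $o_p(n)$ for every number of goods. They give the order of the saving for all $q\ge1$ and all nonzero remainders, and they locate the point at which the subsidy vanishes.

Some finer questions remain open. We do not know the constant in Theorem~\ref{thm:constant} when $r/n\to1$, and we have not closed the factor of order $q$ in Theorem~\ref{thm:zero}. Both appear to require perfect matchings in sparse hypergraphs with dependent edges. When $\delta\to1$ and $q\to\infty$ but a subsidy is still needed, we show only that $B=o_p(s)$. We also have not shown that the logarithmic term in Theorem~\ref{thm:sparse} is necessary.

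\appendix

\section{Missing Proofs of Sections~\ref{sec:prelim} and~\ref{sec:main}}\label{app:A}

We start with the two deterministic lemmas.

\begin{proof}[of Lemma~\ref{lem:G}]
Part~(a) holds because the simplex $\{u\ge0:\sum_hu_h\le t\}$ has volume $t^k/k!$. Parts~(b) and~(c) will follow from
\begin{equation}\label{eq:elastic}
tG_k'(t)\le\frac k\kappa G_k(t)\quad(t>0),\qquad tG_k'(t)\ge\kappa kG_k(t)\quad(0<t\le1).
\end{equation}
For $k=1$, these hold almost everywhere by the density bounds. Let $k\ge2$ and $b=\min\{t,1\}$. Symmetry among the $k$ summands, and convolution, give
\[
tG_k'(t)=k\int_0^bu\,f(1-u)\,G_{k-1}'(t-u)\,du,\qquad
G_k(t)=\int_0^bf(1-u)\,G_{k-1}(t-u)\,du .
\]
Moreover,
\[
\int_0^bu\,G_{k-1}'(t-u)\,du=\int_0^b\bigl(G_{k-1}(t-u)-G_{k-1}(t-b)\bigr)\,du,
\]
and $G_{k-1}(t-b)=0$ when $t\le1$. The density bounds now give \eqref{eq:elastic}. Integrating it gives~(b). Combining it with $\alpha G_{k-1}(t)\le G_k'(t)\le\beta G_{k-1}(t)$, valid for $t\le1$, gives~(c).\qed
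\end{proof}

\begin{proof}[of Lemma~\ref{lem:tau}]
The bound $\tau\ge n^{-1/2}$ follows from $G_{q+1}(t)\le G_2(t)\le\beta^2t^2/2$, and $\tau\le\delta$ is immediate. If $r\ge s$ and $\tau<1$, then $\tau$ alone is a chain. Suppose that $r<s$ and $q\le(\log n)^{1/3}$, and define $t'$ by $\Lambda_q(t')=2$. Then $\tau$, followed by $\lceil\log_2n\rceil$ copies of $t'$, is a chain. By Lemma~\ref{lem:G}(a),
\[
t'/\tau=O\bigl((\log n/s)^{1/(q(q+1))}\bigr)=\exp\bigl(-\Omega((\log n)^{1/3})\bigr).
\]
The sum of this chain is therefore at most $(1+1/q)\tau$.\qed
\end{proof}

\subsection{The sparse case: $q=0$}

\begin{proof}[of Theorem~\ref{thm:sparse}]
\emph{Upper bound.} For a set $I$ of $m$ agents, take the minimum-loss perfect matching of $I$ with $M$, and let $i_g$ hold good $g$. Define
\[
z_g=\max\Bigl\{\sum_{h=0}^{\ell}c_{i_{g_h}}(g_h)-\sum_{h=0}^{\ell-1}c_{i_{g_h}}(g_{h+1})\Bigr\},
\]
where the maximum is over sequences $g=g_0,\dots,g_\ell$ of distinct goods with $\ell\ge0$. The expression is the decrease in loss when $g$ is removed, each $i_{g_h}$ with $h<\ell$ moves to $g_{h+1}$, and $i_{g_\ell}$ is released. No cyclic exchange decreases the loss, so for all $g,g'$,
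\[
z_g\ge c_{i_g}(g),\qquad z_g-c_{i_g}(g)\ge z_{g'}-c_{i_g}(g').
\]

Call $I$ \emph{stable} if $c_i(g)\ge z_g$ for all $i\notin I$ and $g\in M$. If $I$ is stable, then paying $z_g$ to $i_g$ and one unit to each agent outside $I$ is EF. Summing the EF inequalities shows that the matching then has minimum loss among all matchings of $M$ into $N$. If $I$ is not stable, the shift described above produces a better matching. The optimal matching is almost surely unique, so exactly one set $I^*$ is stable.

Put $Z(I)=\prod_g(1-G_1(z_g))$. Given the valuations of the agents in $I$, this set is stable with probability $Z(I)^s$. The law of $Z=Z(I)$ does not depend on $s$. Hence $\binom{m+s}{m}\E Z^s=1$ for every integer $s\ge0$, and
\[
\E\frac1{Z(I^*)}=\binom nm\E\bigl[Z^{s-1}\one_{\{Z>0\}}\bigr]\le\binom nm\Big/\binom{n-1}m=\frac ns .
\]
Since $1-G_1(z)\le e^{-\alpha z}$ and $B\le s+\sum_gz_g$ for $I=I^*$, we have $e^{\alpha(B-s)}\le1/Z(I^*)$.

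\emph{Lower bound.} Let $\mu$ be the $s$-th largest of the numbers $\min_gc_i(g)$, $i\in N$. In an EF outcome, at least $s$ agents have empty bundles, and they all receive the same payment. One of them values some good at least $1-\mu$, so $B\ge s(1-\mu)$. Each $\min_gc_i(g)$ is stochastically dominated by an exponential variable of rate $\alpha m$. Therefore
\[
\E\mu\le\frac1{\alpha m}\sum_{k=s}^n\frac1k\le\frac{m+1}{\alpha ms}\le\frac2{\alpha s}.
\]
The last assertion of the theorem follows from Markov's inequality.\qed
\end{proof}

\subsection{The case $q\ge1$: upper bound}

\begin{proof}[of Lemma~\ref{lem:prices}]
Join $i$ and $g$ if $c_i(g)\le z=C\log n/n$. Suppose that a set of $b\le\bar n/2$ agents has at most $\min\{2b,\bar n/2\}$ neighbors in $W_0$. It then has no edge to at least $0.3\bar n$ goods of $W_0$. Since $m+1\le n^2$, the probability that such a set exists is at most
\[
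\sum_{b\ge1}n^{6b}e^{-0.3\alpha zb\bar n}=O(1/n)
\]
for large $C$. The same bound applies to sets of goods from $M$ and their neighbors in $N_0$. Assume that neither kind of set exists.

Assignment duality gives numbers $\psi_i$ that satisfy the first inequality of the lemma, and we normalize $\min_i\psi_i=0$. Draw an arc $j\to i$ on $N'$ when $i$ is joined to $\sigma(j)$. Along such an arc, $\psi_i\ge\psi_j-z$. Forward and backward balls double in size until they contain more than half of $N'$. The diameter is therefore $O(\log n)$, and $\max_i\psi_i=O(z\log n)$. Finally, every $i$ has an incoming arc $j\to i$, so $c_i(\sigma(i))\le z+\psi_i-\psi_j=O(z\log n)$.\qed
\end{proof}

Two auxiliary lemmas prepare the proof of Lemma~\ref{lem:build}. The first constructs payments.

\begin{lemma}\label{lem:cert}
Let $A$ be an allocation with bundle sizes $q$ and $q+1$, and let $0\le3\theta\le t\le1$. Suppose that
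\begin{enumerate}
\item $c_i(A_i)\le\theta$ for all $i$;
\item $c_i(A_j)\ge\theta$ for distinct $i,j\in L$, and $c_i(A_j)\ge t$ for $i\in S$, $j\in L$;
\item there are $\psi_i\in[0,\theta]$ with $c_i(A_i)-\psi_i\le c_i(A_j)-\psi_j$ for $i,j\in S$.
\end{enumerate}
Then $A$ admits EF payments with total at most $s-s(t-2\theta)$.
\end{lemma}

\begin{proof}
Put $d_i=0$ on $L$ and $d_i=t-\theta-\psi_i$ on $S$. The corresponding payments are nonnegative. Inequality~\eqref{eq:ef} holds for $j\in L$ by the first two conditions, since $d_i\le t-\theta$ on $S$. It holds within $S$ by the third condition. For $i\in L$ and $j\in S$, it holds because $d_j\ge t-2\theta\ge\theta$.\qed
\end{proof}

The second removes the dependence caused by the choice of cores. Call $c_i(g)$ a \emph{cross loss} if $g\in P_j$ for some $j\ne i$.

\begin{lemma}\label{lem:harris}
Consider an event that depends only on the cross losses and the losses on $M'$, and that is preserved when cross losses increase. Its probability for the cores of Algorithm~\ref{alg} is at least its probability for cores fixed in advance.
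\end{lemma}

\begin{proof}
Fix perfect matchings of $N$ with $M_1,\dots,M_q$, and condition on all losses other than their cross losses. The event that these matchings are optimal is increasing in the cross losses. By Harris's inequality, it is nonnegatively correlated with the given event. The two conditional probabilities depend on disjoint sets of losses, namely those on the matchings and those on $M'$. The correlation is therefore also nonnegative unconditionally. Sum over the matchings.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:build}]
Steps 1--3 show that a matching covering $M'$ exists w.h.p. By Lemma~\ref{lem:harris}, we may treat the cores as fixed in these steps. The variables $X_{ij}=\nu c_i(P_j)$ for $i\ne j$ and $Y_{ig}=c_i(g)$ for $g\in M'$ are then independent. Let $X$ and $Y$ be independent generic copies, and put
\[
p=\Pr(X\le t),\quad \pi=G_{q+1}(t),\quad
u(x)=\frac1{\Pr(Y>t-x)},\quad b(y)=\Pr(X+y\le t).
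\]

\emph{Step 1: moment bounds.} Take $t_0\le1/2$ and $q_0\ge400/\kappa$. Lemma~\ref{lem:G}(b) gives $\Pr(X\le z)\le e^{1/\kappa}G_q(z)$ for all $z>0$, and
\[
\E b(Y)=\Pr(X+Y\le t)\le G_{q+1}(t/\nu)\le4^{1/\kappa}\pi .
\]
We claim that, for a constant $C_0\ge1$,
\begin{equation}\label{eq:moments}
\E\,u(X)^{200}\le1+C_0\pi,\qquad \E\,(1+2b(Y))^{200}\le1+C_0\pi .
\end{equation}
The second bound holds because $0\le b\le1$. For the first, consider $x\ge t-1/2$. There $1\le u(x)\le2/\alpha$, so $u(x)^{200}-1\le C\Pr(Y\le t-x)$. This range contributes $O(\pi)$ to $\E[u(X)^{200}-1]$.

The range $0<x<t-1/2$ is nonempty only if $t>1/2$, and then $q\ge q_0$. In this range, $x<t/2$ and $u(x)\le1/(\alpha x)$. For $h\ge1$, parts (b) and~(c) of Lemma~\ref{lem:G} give $\Pr(X\le2^{-h}t)\le Cq2^{-h\kappa q}\pi$. The contribution is therefore at most $C\pi\sum_{h\ge1}2^{200h}q2^{-h\kappa q}=O(\pi)$. This proves \eqref{eq:moments}.

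Since $\pi\le G_q(t)\le(\beta t)^q/q!$, we can choose $t_0$ and $q_0$ so that $p\le1/10$ and $C_0\pi\le1/10$. Set $\eta=1/(400C_0)$, so that $C_0s\pi\le(\log n)/400$. Define
\[
U_j=\prod_{i\in S_0\setminus\{j\}}u(X_{ij}),\qquad V_g=\prod_{i\in S_0}(1+2b(Y_{ig})).
\]
As $|S_0|\le2s$, both $\E U_j^{200}$ and $\E V_g^{200}$ are at most $n^{0.005}$. By Markov's inequality, w.h.p.
\begin{equation}\label{eq:UV}
U_j\le n^{0.01}\quad\text{and}\quad V_g\le n^{0.01}\qquad\text{for all }j\in L_0,\ g\in M'.
\end{equation}

\emph{Step 2: the case $r<n^{0.9}$.} Here (E2) implies (E3). W.h.p., (E1) holds for at least $\alpha n^{0.2}/2$ agents at each $g\in M'$, and for at most $2\beta n^{0.1}$ goods at each agent. Condition on the losses on $M'$. For fixed $g$, condition (E2) holds independently for different $j$, with probability
\[
\prod_{i\ne j}(1-b(Y_{ig}))\ge1/V_g\ge n^{-0.01},
\]
where we used $b\le p\le1/2$. Thus w.h.p.\ every good has degree at least $\alpha n^{0.19}/4$. This exceeds the degree of every agent, so Hall's condition holds for $M'$.

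\emph{Step 3: the case $r\ge n^{0.9}$.} Let $\Gamma$ be the bipartite graph on $L_0$ and $M'$ defined by (E2) alone. We first put almost regular weights on $\Gamma$. Define
\[
\phi(y)=\E\bigl[u(X)\one_{\{t-y<X\le t\}}\bigr],\qquad
w(x,y)=\begin{cases}u(x)\one_{\{x+y>t\}},&x\le t,\\ (1-\phi(y))/(1-p),&x>t.\end{cases}
\]
We have $\E\phi(Y)=p$, and hence $\E w(x,Y)=\E w(X,y)=1$ for all $x,y>0$. Also $p-b(y)\le\phi(y)\le p+C_0\pi$. So $w$ vanishes when $x+y\le t$, and otherwise
\[
1-2C_0\pi\le w(x,y)\le u(x)(1+2b(y)).
\]
Put $w_{jg}=\prod_{i\in S_0}w(X_{ij},Y_{ig})$. These weights are supported on $\Gamma$. Under \eqref{eq:UV}, they lie in $[n^{-0.01},n^{0.02}]$ on its edges.

Given $(X_{ij})_{i\in S_0}$, the weights at $j$ are i.i.d.\ with mean one. Moreover, $\E w_{jg}^4\le\E U_j^4\,\E V_g^4\le n^{0.01}$. It follows that
\[
\E\Bigl(\sum_gw_{jg}-r\Bigr)^4\le6r^2n^{0.01},
\]
and the same bound holds for the total weight at a good. Hence w.h.p.\ every vertex has total weight within $r^{0.9}$ of $r$.

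Given all the $X_{ij}$, the goods are common neighbors of $j$ and $j'$ in $\Gamma$ independently, each with probability at least $1/(U_jU_{j'})$. Hence w.h.p.\ any two agents of $L_0$ have at least $D=rn^{-0.02}/2$ common neighbors.

Let $J\subseteq L_0$ and $K\subseteq M'$ satisfy $|J|+|K|=r+1$, and put $a=\min\{|J|,|K|\}$. Write $\bar J$ and $\bar K$ for the complements, and $e(\cdot,\cdot)$ and $w(\cdot,\cdot)$ for edge counts and total weights in $\Gamma$. We claim that
\begin{equation}\label{eq:cut}
e(J,K)\ge arn^{-0.05}/9\ge an^{0.85}/9 .
\end{equation}
Indeed,
\[
w(J,K)-w(\bar J,\bar K)=w(J,M')-w(L_0,\bar K)=w(L_0,K)-w(\bar J,M').
\]
Since $|\bar K|=|J|-1$ and $|\bar J|=|K|-1$, this gives
\[
w(J,K)\ge w(\bar J,\bar K)+r-2ar^{0.9}.
\]
If $a=1$, then \eqref{eq:cut} follows because weights are at most $n^{0.02}$. If $a\ge2$, then $|\bar J|\ge a/2$. Each common neighbor of a pair in $J\times\bar J$ lies in $K$ or in $\bar K$, so
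\[
|J||\bar J|D\le|\bar J|\,e(J,K)+|J|\,e(\bar J,\bar K).
\]
Thus either $e(J,K)\ge aD/2$, or $e(\bar J,\bar K)\ge aD/4$. In the second case,
\[
w(J,K)\ge a\bigl(rn^{-0.03}/8-2r^{0.9}\bigr)\ge arn^{-0.03}/9.
\]
In both cases \eqref{eq:cut} holds.

The graph $\Gamma$ depends only on the valuations of $S_0$. Condition (E1) therefore keeps its edges independently, each with probability at least $\alpha n^{-0.8}$. There are at most $2n^{2a}$ pairs $(J,K)$ for each $a$. By a Chernoff bound, w.h.p.\ every pair keeps at least $\alpha an^{0.05}/18$ edges.

It remains to impose (E3), which follows from (E2) for $i\in S_0$. Call $(j,g)$ \emph{blocked} if $c_j(g)\le\epsilon$ and some $i\ne j$ has both $c_i(P_j)\le2\epsilon$ and $c_i(g)\le2\epsilon$. W.h.p., each core and each good of $M'$ has loss at most $2\epsilon$ for only $O(n^{0.2})$ agents. Given such losses on $P_j$, the goods are blocked at $j$ independently, each with probability $O(n^{-1.4})$. Given such losses on $g$, only $O(n^{0.2})$ agents can be blocked at $g$, independently and each with probability $O(n^{-0.6})$. So a given vertex lies in six blocked pairs with probability $O(n^{-2.4})$, and w.h.p.\ no vertex does. Removing the blocked pairs costs each $(J,K)$ at most $5a$ edges. Every such pair still spans an edge, which is Hall's condition.

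\emph{Step 4: payments.} Return to the actual cores. Apply Lemma~\ref{lem:prices} to each of $M_1,\dots,M_q$ and add the resulting inequalities. W.h.p., $c_i(P_i)\le\epsilon$ for all $i$, and there are $\psi_i\in[0,\epsilon]$ with $c_i(P_i)-\psi_i\le c_i(P_j)-\psi_j$. Since $S\subseteq S_0$, conditions (E1)--(E3) allow us to apply Lemma~\ref{lem:cert} with $\theta=2\epsilon$. This gives the bound on the total payment.

Now let $q\ge q_0$. We have $n^2G_q(n^{-1/2})\le n^2G_5(n^{-1/2})=o(1)$. By Lemma~\ref{lem:harris}, w.h.p.\ $c_i(P_j)\ge n^{-1/2}$ for all $i\ne j$. Then $c_i(A_i)\le2\epsilon\le c_i(P_j)/(q+1)$, and so
\[
c_i(A_j)-c_i(A_i)\ge\nu c_i(P_j)+c_i(A_j\setminus P_j).
\]
This implies \eqref{eq:gap}. If $t=1$, then by (E2) the right side exceeds one for $i\in S$ and $j\in L$. Thus \eqref{eq:ef} holds with $d=1$ on $S$ and $d=0$ on $L$, that is, with zero payments.\qed
\end{proof}

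\begin{proof}[of Lemma~\ref{lem:far}]
Put $K=q^{30}\ge\log^{10}n$ and $\gamma=K^{1/(\kappa q)}$. Call the arc $j\to i$ \emph{short} if $G_{|A_j|}(c_i(A_j))\le1/(10n)$, and \emph{long} otherwise. By (E2), all arcs from $L$ to $S$ are long. We need two high-probability facts.

First, each agent of $S$ reaches at most $2\log n$ agents by short arcs within $S$. To see this, consider the digraph on $N$ with an arc $j\to i$ whenever $G_q(c_i(P_j))\le1/(10n)$. For fixed cores, its arcs are independent. The expected number of out-trees on $k$ vertices is then at most
\[
\binom nkk^{k-1}(10n)^{1-k}\le10n(e/10)^k,
\]
which is $o(1)$ for $k=\lceil2\log n\rceil$. Lemma~\ref{lem:harris} transfers the conclusion to the actual cores.

Second, for every set $T$ of $q$ or $q+1$ goods and every $p=2^h/(10n)\le2$ with $h\ge1$, at most $100np\log^2n$ agents have $G_{|T|}(c_i(T))\le p$. A Chernoff bound gives failure probability at most $2^{-20\log^2n}$ for each $T$ and $p$, and there are at most $e^{3\log^2n}$ sets $T$.

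Give a long arc $j\to i$ the weight $1/\bigl(K\Lambda_{|A_j|}(c_i(A_j))\bigr)$. Grouping the arcs dyadically and using the second fact, we see that the long arcs leaving any agent have total weight $O(\log^4n/K)$.

Let $i\in S$ satisfy $\operatorname{dist}(i)<\delta/\gamma$. Take a shortest path from $L$ to $i$ in which only the first vertex belongs to $L$. Let $t_1,\dots,t_\ell$ be the lengths of its long arcs, in order, and put $k_1=q+1$ and $k_h=q$ for $h\ge2$. Each $\gamma t_h$ is less than one, so Lemma~\ref{lem:G}(b) gives
\[
\Lambda_{k_h}(\gamma t_h)\ge K\Lambda_{k_h}(t_h)\ge K/(20\log n)\ge1 .
\]
The sequence $(\gamma t_h)$ has sum less than $\delta$, so it is not a chain. Hence $r\prod_hK\Lambda_{k_h}(t_h)<s$. In other words, the product of the weights of the long arcs exceeds $r/s$.

Record such a path by its sequence of long arcs and its endpoint, and give the record the product of those weights. By the two facts, all possible records together have weight at most
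\[
r\sum_{\ell\ge1}\bigl(O(\log^5n)/K\bigr)^\ell=O(r/\log^5n).
\]
So at most $O(s/\log^5n)\le s/q$ agents of $S$ have $\operatorname{dist}(i)<\delta/\gamma$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}, first inequality]
Let $t^\circ$ be the largest $t\le1$ with $\Lambda_{q+1}(t)\le\eta$. Since $\Lambda_{q+1}(\tau)\le1$, Lemma~\ref{lem:G}(b) gives $t^\circ\ge\eta^{1/(\kappa(q+1))}\tau$. Run Algorithm~\ref{alg} with $t=t^\circ$ if $q\ge q_0$, and with $t=\min\{t^\circ,t_0\}$ otherwise. In both cases $t\ge(q+1)^{-C/q}\tau$. In particular $t=\Omega(n^{-1/2})$, so $t\ge6\epsilon$ and $t-4\epsilon\ge\nu t$. By Lemma~\ref{lem:build}, the algorithm saves at least $\nu st$ w.h.p. By Lemma~\ref{lem:tau}, this suffices unless $r<s$ and $q>(\log n)^{1/3}$.

In that remaining case, $q\ge q_0$. If $t=1$, the algorithm pays nothing and saves $s\ge s\delta$. Otherwise $\Lambda_{q+1}(t)=\eta$. Put $d_i=\min\{1,\nu\operatorname{dist}(i)\}$. This vanishes on $L$, so the payments are nonnegative. It satisfies \eqref{eq:ef} by \eqref{eq:gap} and the triangle inequality. By Lemma~\ref{lem:far}, $\sum_id_i\ge(1-1/q)\,\nu\,q^{-30/(\kappa q)}s\delta$ w.h.p.\qed
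\end{proof}

\subsection{The case $q\ge1$: lower bound}

\begin{proof}[of Lemma~\ref{lem:uniform}]
Fix $k$, $\F$ and $U\ne\varnothing$. Put $a=\min\{|U|,n-|U|\}$ and $z=3(k\ell+a)\log n$. If the inequality fails for some $t$, then all $\ell|U|$ variables $G_k(c_i(T))$ with $i\in U$ and $T\in\F$ exceed $z/(\ell|U|)$. These variables are independent, and each is stochastically dominated by a uniform variable on $[0,1]$. The failure probability is therefore at most $e^{-z}$. There are at most $(m+1)^{k\ell}\le n^{2k\ell}$ families and at most $2n^a$ sets $U$. The total failure probability is at most $4\sum_{\ell\ge1}\sum_{a\ge0}n^{-\ell-2a}=o(1)$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:prop}]
For $z\ge t$, let $U(z)$ be the set of agents whose loss is at least $z$ on every member of the family. Agents outside $U(z)$ have $d_i\le D+z$.

(a) Put $R=N\setminus U(t)$. If $|R|<n/2$, then Lemma~\ref{lem:uniform} gives
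\[
\ell nG_k(t)/2\le3(k\ell+|R|)\log n,
\]
and hence $|R|\ge\ell nG_k(t)/(12\log n)$. If $|R|\ge n/2$, the same bound follows from the hypothesis of~(a). By \eqref{eq:ef}, the bundles of the agents in $R\setminus L$ form a $q$-family of depth $D+t$.

(b) For $z\ge t$, Lemma~\ref{lem:uniform} gives
\[
\ell|U(z)|G_k(z)\le3k\ell\log n+\ell|U(z)|G_k(z)/2,
\]
so $|U(z)|\le6k\log n/G_k(z)$. Since $d_i\le q+1$,
\[
\sum_i(d_i-D-t)_+\le\int_t^{q+1}\frac{6k\log n}{G_k(z)}\,dz .
\]
For $k\ge2$, we have $G_k(z)\ge\kappa^{2/\kappa}(\min\{z,1\}/t)^2G_k(t)$. This follows from Lemma~\ref{lem:G}(b) if $\kappa k\ge2$, and from Lemma~\ref{lem:G}(a) otherwise. The integral is then $O\bigl(k(t+qt^2)\log n/G_k(t)\bigr)$. For $k=1$, we have $G_1(z)\ge\alpha\min\{z,1\}$ and $t\ge1/(\beta n)$, so the integral is $O(\log^2n)$.\qed
\end{proof}

We record two observations about an arbitrary EF outcome, both of which are used again in Appendix~\ref{app:constant}. First, let $\F_0$ consist of $\lfloor|A_j|/(q+1)\rfloor$ disjoint $(q+1)$-subsets of each bundle $A_j$. For $T\in\F_0$, envy-freeness gives $q+1-d_i\ge v_i(A_i)+x_i\ge v_i(T)$, so $\F_0$ has depth zero. Since $\lfloor b/(q+1)\rfloor\ge(b-q)/(q+1)$ for every integer $b$,
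\begin{equation}\label{eq:F0}
\max\{|L|,\ r/(q+1)\}\le|\F_0|\le n .
\end{equation}
Second, put $\Delta=\sum_{j\in L}(|A_j|-q-1)$. Counting goods gives $\sum_{i\in S}(q+1-|A_i|)=s+\Delta$, and $\sum_{j\in L}d_j\le-\Delta$. Hence, for every $z\ge0$,
\begin{equation}\label{eq:account}
\frac s{q+1}\le|S|\le s+\Delta,\qquad
\sum_id_i\le|S|z-\Delta+\sum_i(d_i-z)_+ .
\end{equation}

\begin{proof}[of Theorem~\ref{thm:main}, second inequality]
Let $Q=C_1(q+1)^3$ for a large constant $C_1$, and put $\gamma=Q^{1/(\kappa q)}$. Then $\gamma\le(q+1)^{C/q}$. If $\gamma\delta\ge1$, the inequality follows from $B\ge0$. Otherwise take a chain $t_1,\dots,t_\ell$ with sum $\delta$. Put $k_1=q+1$, $k_h=q$ for $h\ge2$, and $\lambda_h=\Lambda_{k_h}(t_h)\ge1$. By Lemma~\ref{lem:G}(b),
\[
sG_{k_h}(\gamma t_h)\ge Q\lambda_h\log n .
\]

Assume the conclusion of Lemma~\ref{lem:uniform} and fix any EF outcome. Start from $\F_0$. At step $h$, we hold a $k_h$-family $\F_{h-1}$ of depth $\gamma(t_1+\dots+t_{h-1})$ with $|\F_{h-1}|\ge|\F_0|\lambda_1\cdots\lambda_{h-1}$. Apply Lemma~\ref{lem:prop} to it with $t=\gamma t_h$. In case~(a), since $|L|\le|\F_{h-1}|$, we obtain a family $\F_h$ of at least
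\[
|\F_{h-1}|(Q\lambda_h/12-1)\ge|\F_{h-1}|\lambda_h
\]
sets, and we continue. If we reach step $\ell$, then \eqref{eq:F0} and the definition of a chain give
\[
|\F_{\ell-1}|\,G_{k_\ell}(\gamma t_\ell)\ge\frac{r\lambda_1\cdots\lambda_\ell}{(q+1)s}\,Q\log n\ge6\log n .
\]
So case~(b) occurs at some step $h$, and then
\[
\sum_i(d_i-\gamma\delta)_+\le\frac{\gamma s\delta}{q+1}+\one_{\{k_h=1\}}\,C\log^2n .
\]
If $k_h=1$, then $q=1$ and case~(a) occurred at the first step. This forces $rQ/(2s)<6$, and hence $r<s$. Then $s\delta\ge\sqrt n/2$, and the last term is at most $s\delta/(q+1)$. Now apply \eqref{eq:account} with $z=\gamma\delta<1$ to obtain
\[
s-\sum_ix_i=\sum_id_i\le\Bigl(1+\frac2{q+1}\Bigr)\gamma s\delta .
\]
This holds for every EF outcome, which completes the proof.\qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:main}]
Part~(b) follows from Theorem~\ref{thm:main} and Lemmas~\ref{lem:G}(a) and~\ref{lem:tau}. For~(a), pass to a subsequence along which $q$ is constant or tends to infinity. In the first case, $s\delta=o(n)$, and $\delta\to0$ if $s/\log n\to\infty$. In the second case, $(q+1)^{C/q}\to1$.

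For~(c), we have $s=\Theta(n)$, and by~(a) it suffices to estimate $\delta$. If $q\le(\log n)^{2/3}$, the chain from the proof of Lemma~\ref{lem:tau} has sum $o(1)$, and the two subtracted terms in~(c) are also $o(1)$. If $q=\Omega(\log n)$, then $\delta=1$ and both terms tend to infinity. Passing to a subsequence, we may assume that $(\log n)^{2/3}<q=o(\log n)$.

For fixed $u_0>0$, at most $1/u_0$ coordinates of a point of the unit simplex exceed $u_0$. Continuity of $f$ at $1$ and Stirling's formula therefore give $G_q(t)^{1/q}=(1+o(1))ef(1)t/q$, uniformly for $t\le1$. Put $\tau_0=qn^{-1/q}/(ef(1))$. Using Lemma~\ref{lem:G}(c), we get $\Lambda_k(t)^{1/q}=(1+o(1))t/\tau_0$, uniformly for $k\in\{q,q+1\}$ and $\tau_0/2\le t\le1$. By the inequality of arithmetic and geometric means, which is tight for equal terms,
\[
\delta=\min\Bigl\{1,\ (1+o(1))\,\tau_0\min_{\ell\ge1}\ell z^{1/\ell}\Bigr\},\qquad z=\max\{1,s/r\}^{1/q}.
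\]
If $r/n\to\lambda\in(0,1)$, then $z\to1$ and the inner minimum tends to one. If $r=n^{\rho+o(1)}$ with $\rho<1$, then $\log z\sim(1-\rho)\log n/q\to\infty$, and the inner minimum is asymptotic to $e\log z$.\qed
\end{proof}

\subsection{The exact constant for fixed $q$}\label{app:constant}

In this subsection, constants may also depend on $q$ and on $\limsup r/n$. Put $k=q+1$ and $H=\log(n^k/r)$, and define $t^*$ by $sG_k(t^*)=H$. Since $G_k(t)\sim(f(1)t)^k/k!$ as $t\to0$, Theorem~\ref{thm:constant} asserts that $s-B=(1+o_p(1))st^*$. Note that $s=\Theta(n)$ and $t^*=\Theta((\log n/n)^{1/k})$. Fix a small $\xi>0$.

\begin{proof}[of Theorem~\ref{thm:constant}, lower bound on $B$]
For an integer $s'\in[s/k,n]$, define $t(s')$ by $s'G_k(t(s'))=(1+\xi)H$. We claim that w.h.p.\ the following holds for all such $s'$, all $\ell\ge\max\{r/k,n-s'\}$, and every family of $\ell$ disjoint $k$-sets. More than $n-s'+\ell/\log n$ agents have loss at most $t(s')$ on some member of the family.

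Write $G=G_k(t(s'))$, so that $1\le nG=O(\log n)$. For a fixed family, the number of such agents equals $b$ with probability at most $(n\ell G)^be^{-\ell G(n-b)}/b!$. If $b\le n-s'+\ell/\log n$, then $b\le2\ell$ and $n-b\ge(1-o(1))s'$. Summing over these $b$ gives at most
\[
(nG)^{2\ell}e^{\ell}e^{-(1+\xi-o(1))\ell H}=e^{-(1+\xi-o(1))\ell H}.
\]
There are at most $m^{k\ell}/\ell!\le e^{\ell H+O(\ell)}$ unordered families, and at most $\ell+1$ values of $s'$ for each $\ell$. The claim therefore fails with probability at most $\sum_{\ell\ge1}(\ell+1)e^{-\xi\ell H/2}=o(1)$.

Assume the claim and the conclusion of Lemma~\ref{lem:uniform}, and fix an EF outcome. By \eqref{eq:F0} and \eqref{eq:account}, the claim applies to $\F_0$ with $s'=|S|$. So more than $|L|/\log n$ agents of $S$ have $d_i\le t(s')$, and their bundles form a $q$-family of depth $t(s')$.

Define $t'$ by $nG_q(t')=\log^3n$. Then $t'\log n=o(t^*)$. Each application of Lemma~\ref{lem:prop}(a) with $t'$ multiplies the size of the family by at least $\log^2n/12-\log n\ge2$. Case~(b) therefore occurs within $O(\log n)$ steps. It gives $\sum_i(d_i-z)_+=o(st^*)$ for some $z=t(s')+o(t^*)$.

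We have $t(s')=(1+o(1))((1+\xi)s/s')^{1/k}t^*$ and $s'(s/s')^{1/k}\le s+\Delta$. By \eqref{eq:account},
\[
\sum_id_i\le(1+\xi)(s+\Delta)t^*-\Delta+o(st^*)\le(1+2\xi)st^* .
\]
Hence $s-B\le(1+2\xi)st^*$ w.h.p.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:constant}, upper bound on $B$]
Passing to a subsequence, assume that $\log r/\log n\to\rho\in[0,1]$. If $\rho<1$, take $\xi<1-\rho$. Define $t$ and $\theta$ by
\[
sG_k(t)=(k-\rho-\xi)\log n,\qquad \theta=n^{-1/k}/\log n .
\]
Then $t\ge(1-\xi-o(1))t^*$ and $\theta=o(t)$. We use the following parameters.
\begin{itemize}
\item If $\rho=1$, put $L_0=[r]$, $S_0=N\setminus L_0$ and $w=\lceil n^{1-\xi/(2k)}\rceil$.
\item If $\rho<1$, put $w=\lfloor n/\log n\rfloor$, $L_0=[w]$ and $S_0=N$.
\end{itemize}
In both cases $|S_0|\sim s$. For $j\in L_0$ and a $k$-set $T$ of goods, call $(j,T)$ \emph{valid} if
\[
c_j(g)\le\theta/k\ \ (g\in T),\qquad c_i(T)>\theta\ \ (i\ne j),\qquad c_i(T)>t\ \ (i\in S_0\setminus\{j\}).
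\]
Validity depends only on the losses on $T$. We seek $r$ valid pairs with distinct agents and disjoint sets.

\emph{Step 1: one pool.} Fix $w$ agents of $L_0$ and a pool of $kw$ goods. View the valid pairs among them as the edges of a $(k+1)$-uniform hypergraph. Put
\[
\pi=(1-G_k(t))^{|S_0|}=n^{-k+\rho+\xi+o(1)},\qquad p=G_1(\theta/k)^k\pi,\qquad D=\binom{kw}kp .
\]
Since $nG_k(\theta)=o(1)$, each pair is valid with probability $(1+o(1))p$. Every vertex lies in $\binom{kw}k$ pairs, so its expected degree is $(1+o(1))D$. Here $D=n^{\xi/2+o(1)}$ if $\rho=1$, and $D=n^{\rho+\xi-1+o(1)}$ if $\rho<1$.

Consider distinct pairs $(j,T)$ and $(j',T')$. They cannot both be valid if $T=T'$. Otherwise, an agent has loss above $t$ on both sets with probability at most $1-2G_k(t)+G_k(t)G_1(t)$. Since $nG_k(t)G_1(t)=o(1)$, all agents of $S_0\setminus\{j,j'\}$ do so with probability at most $(1+o(1))\pi^2$. Put $h=|T\cap T'|$. Both pairs are then valid with probability at most
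\[
(1+o(1))p^2\quad\text{if }j\ne j',\qquad (1+o(1))p^2G_1(\theta/k)^{-h}\quad\text{if }j=j'.
\]
Given that $(j,T)$ is valid, the expected number of other edges sharing at least two vertices with it is therefore
\begin{equation}\label{eq:codeg}
O\Bigl(\sum_{h=1}^{k-1}D(w\theta)^{-h}+D/w\Bigr)=o(D).
\end{equation}
The sum accounts for $j=j'$, and the last term for $j\ne j'$ and $h\ge2$. It follows that every vertex $v$ satisfies
\begin{equation}\label{eq:deg}
\E[\deg(v)(\deg(v)-1)]\le(1+o(1))D^2 .
\end{equation}

\emph{Step 2: the case $\rho<1$.} Use $L_0$ and the first $kw$ goods. The expected number of edges is $(1+o(1))wD=n^{\rho+\xi+o(1)}$. By \eqref{eq:deg}, the expected number of intersecting pairs of edges is $O(wD^2)=o(wD)$. Disjoint edges are independent, so Chebyshev's inequality shows that the number of edges is $(1+o_p(1))wD$. Deleting all edges that meet another edge leaves a matching of size at least $r$ w.h.p.

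\emph{Step 3: the case $\rho=1$.} Now $D\to\infty$, and \eqref{eq:deg} gives $\E(\deg(v)-D)^2=o(D^2)$. Fix $\zeta>0$, and take $\zeta'$ from the edge coloring theorem. Delete every edge that contains a vertex of degree above $(1+\zeta)D$, or two vertices that lie in more than $\zeta'D$ edges. By the variance bound and \eqref{eq:codeg}, the expected number of deleted edges is $o(wD)$. The remaining edges split into at most $(1+\zeta)^2D$ matchings. As $\zeta$ is arbitrary, a maximum matching has expected size $(1-o(1))w$. By symmetry, a uniformly random maximum matching misses each of the $w$ agents with the same probability $\chi=o(1)$.

We now work in $\lceil\log n\rceil$ phases. In each phase, split the agents of $L_0$ who still lack a bundle into groups of size $w$. Pad the last group with other agents of $L_0$, and discard the sets matched to the padding. Give each group the next $kw$ goods not yet examined, and take a random maximum matching. The losses on these goods are independent of the past. So the expected number of agents without a bundle after $h$ phases is $r\chi^h$, and w.h.p.\ none is left at the end. The expected number of goods examined is at most $kr/(1-\chi)+kw\lceil\log n\rceil$. At least $kr$ goods are examined when the process succeeds, so w.h.p.\ it examines only $kr+o(n)$ goods. In particular, it does not exhaust the $m=kr+qs$ goods.

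\emph{Step 4: the small bundles.} In both cases, w.h.p.\ we have $r$ valid pairs with distinct agents and disjoint sets, all among the first $kr+\lfloor s/10\rfloor$ goods. These are the large bundles, and their owners form $L$. The set $S=N\setminus L$ lies in $S_0$ and contains the fixed set $N\setminus L_0$, which has at least $0.8s$ agents.

Split the last $qs-\lfloor s/10\rfloor$ goods in advance into $q$ sets with sizes between $0.8s$ and $s$. Fill these sets up to size $s$ with the other unassigned goods, and match each of them to $S$ with minimum loss. Lemma~\ref{lem:prices} applies with $\bar n=s$, since it is uniform over the agents and goods added to the fixed sets. As $\log^2n/n=o(\theta)$, the hypotheses of Lemma~\ref{lem:cert} hold. Hence w.h.p.\ $s-B\ge s(t-2\theta)\ge(1-2\xi)st^*$.\qed
\end{proof}

\section{Missing Proofs of Section~\ref{sec:zero}}\label{app:B}

\begin{proof}[of Theorem~\ref{thm:zero}]
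If $q>\log n$, then round robin proves~(a), and the hypothesis of~(b) fails by Lemma~\ref{lem:G}(a). So let $q\le\log n$. Part~(a) is then Lemma~\ref{lem:build} with $t=1$.

For~(b), assume the conclusion of Lemma~\ref{lem:uniform}, and suppose that $A$ is EF without payments. For $k\in\{q,q+1\}$, let $U_k$ be the set of agents with fewer than $k$ goods. Choose a $k$-subset of each of the other $\ell=n-|U_k|$ bundles. Since $r\ge1$, we have $\ell\ge1$. An agent in $U_k$ values her own bundle at most $k-1$, so she has loss at least one on every chosen subset. Lemma~\ref{lem:uniform} gives $\ell|U_k|G_k(1)\le3(k+1)\ell\log n$, that is,
\[
|U_k|\le3(k+1)\log n/G_k(1).
\]
Counting goods gives
\[
s\le\sum_i(q+1-|A_i|)_+\le|U_{q+1}|+q|U_q|,
\]
and Lemma~\ref{lem:G}(c) gives $G_q(1)\ge\kappa(q+1)G_{q+1}(1)/\beta$. Therefore
\[
sG_{q+1}(1)\le\bigl(3(q+2)+3q\beta/\kappa\bigr)\log n\le(9+3\beta/\kappa)\,q\log n .
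\]
This contradicts the hypothesis of~(b) when $C>9+3\beta/\kappa$.\qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:zero}]
Fix $n$ and $s$, and suppose that part~(b) of Theorem~\ref{thm:zero} does not cover $q$. Then $\Lambda_{q+1}(1)<Cq$. Two applications of Lemma~\ref{lem:G}(c) give $\Lambda_{q+3}(1)<C\beta^2/(\kappa^2q)$, which is at most $\eta$ once $q$ exceeds a constant. Since $\Lambda_k(1)$ decreases in $k$, part~(a) then covers $q+2$ and all larger values.

By Lemma~\ref{lem:G}(a),
\[
\log\Lambda_{q+1}(1)=\log(s/\log n)-q\log q+O(q).
\]
The remaining assertions follow by comparing this with $\log\eta$ and $\log(Cq)$. When $q=0$, some agent receives nothing, so almost surely no EF allocation exists.\qed
\end{proof}

\end{document}
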